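# Conformal pure radiation without an exceptional set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leistner and Nurowski proved that a parallel totally null plane of conformal tractors yields a pure radiation metric with parallel rays on an open dense set. Lischewski extended this to totally null subbundles of any rank. We determine when the words "on an open dense set" can be deleted. In Lorentzian signature they can be deleted for every real-analytic conformal structure, and for every smooth one without conformally flat open subsets. They cannot be deleted for all smooth Lorentzian structures. In every other indefinite signature, and for every possible rank $k\ge2$, there is a polynomial counterexample.

## 1. Introduction

Throughout, $(M,c)$ is a connected smooth conformal manifold of signature $(p,q)$, with $1\le p\le q$ and $n=p+q\ge3$. We write $\mathcal T$ for the standard tractor bundle, $\mathbb RX\subset\mathcal T$ for its canonical null line, and $\Omega$ for the curvature of the normal tractor connection.

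A pair $(g,L)$ is *null Ricci Walker of rank $r$* if $L\subset TM$ is a $g$-parallel totally null distribution of rank $r\ge1$ containing the image of the Ricci endomorphism [ALLN]. For $r=1$ these are the *aligned pure radiation metrics* of [LN], and $L$ is the field of *rays*. A *pp-wave* is a metric with a parallel null vector field $K$ such that $R(K^\perp,K^\perp)=0$. Locally, pp-waves are exactly the aligned pure radiation metrics with $R(L^\perp,L^\perp)=0$ [LN, §3].

### Known results

A null Ricci Walker metric of rank $k-1$ in $c$ determines a parallel totally null subbundle $\mathcal H\subset\mathcal T$ of rank $k$. Conversely, such a subbundle comes from such a metric *locally on an open dense subset*. This is due to Leistner [Le] in Lorentzian signature, to Leistner and Nurowski [LN, Theorem 2] for $k=2$ in all signatures, and to Lischewski [Li, Theorem 1] for all $k$.

These theorems give no metric near the *singular set*
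$$\Sigma=\{x\in M: X_x\in\mathcal H_x^\perp\}.$$
The curved orbit theory of Čap, Gover and Hammerl [CGH] describes the possible local shapes of $\Sigma$, but does not decide whether $\Sigma$ is empty.

In a special case, information comes from conformal dynamics. If $k=2$ and $\Lambda^2\mathcal H$ has a nonzero parallel section, that section defines a conformal vector field vanishing to second order wherever $X\in\mathcal H$. By Frances and Melnick [FM, Théorème 1.4], such a point lies in the closure of a conformally flat open set. This argument requires the rays to be locally spanned by a parallel vector field, which need not be the case even for four-dimensional vacuum metrics [KG]. Our results assume no symmetry.

### New results

Let $\mathcal F\subset M$ be the open set of points that have a conformally flat neighbourhood.

**Theorem 1.** *Let $c$ be Lorentzian, and let $\mathcal H\subset\mathcal T$ be a parallel totally null plane bundle. Then $\Sigma\subset\overline{\mathcal F}$, and every point of $M\setminus\partial\mathcal F$ has a neighbourhood on which $c$ contains an aligned pure radiation metric. In particular:*

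1. *If $c$ is real-analytic, or if $\mathcal F=\emptyset$, then **every** point of $M$ has such a neighbourhood.*
2. *If $\mathcal F=\emptyset$, the parallel totally null plane bundles in $\mathcal T$ correspond bijectively to the null line fields on $M$ that are, near every point, the rays of an aligned pure radiation metric in $c$.*

This follows from a rigidity theorem valid in all signatures and ranks. On $M\setminus\Sigma$, let $L$ be the null distribution determined by $\mathcal H$ (see Lemma 5).

**Theorem 2.** *Let $\mathcal H\subset\mathcal T$ be parallel and totally null of rank $k\ge2$, and suppose $X_{x_0}\in\mathcal H_{x_0}$. Then there is an open set $U\subset M\setminus\Sigma$, with $x_0\in\overline U$, on which $\Omega(L^\perp,L^\perp)=0$. If $k=2$, then $U$ is conformally flat.*

For $k=p+1$ the hypothesis holds at every point of $\Sigma$. Indeed, there $\mathcal H+\mathbb RX$ is totally null, and $\mathcal H$ is a maximal totally null subspace.

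The next theorem shows that neither the signature assumption nor the exclusion of $\partial\mathcal F$ can be dropped from Theorem 1.

**Theorem 3.**

1. *Let $2\le p\le q$ and $2\le k\le p+1$. There is a metric of signature $(p,q)$ on $\mathbb R^n$, with polynomial coefficients, that has a parallel totally null tractor subbundle of rank $k$ but is not conformal to a null Ricci Walker metric of rank $k-1$ on any neighbourhood of $0$. For $k=2$ it can be chosen locally conformal to a pp-wave off a subspace of codimension two.*
2. *For each $n\ge3$ there is a smooth Lorentzian metric near $0\in\mathbb R^n$ that has a parallel totally null tractor plane bundle but is not conformal to an aligned pure radiation metric on any neighbourhood of $0$.*

Theorem 3 excludes all metrics of the stated kind, not only those associated with the given subbundle. Thus, for real-analytic structures and $2\le k\le p+1$, **the exceptional set in the Leistner–Nurowski–Lischewski theorem can always be removed if and only if the signature is Lorentzian.**

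**Corollary 4.** *Let $(M,c)$ be real-analytic and Lorentzian. Suppose that on some nonempty open set $c$ contains an aligned pure radiation metric (respectively, a pp-wave). Then it contains one near every point. If $M$ is closed, then $\pi_1(M)$ is infinite.*

## 2. Preliminaries

We identify vectors and covectors using the metric, and put $(a\wedge b)w=g(b,w)a-g(a,w)b$. The Schouten, Weyl and Cotton tensors $P,C,A$ satisfy
$$R(Z,Z')=C(Z,Z')+Z\wedge PZ'+PZ\wedge Z',\qquad A(Z,Z')=(\nabla_ZP)Z'-(\nabla_{Z'}P)Z.$$

We use the standard tractor formulas [BEG]. A metric $g\in c$ identifies tractors with triples $(\rho,Y,\sigma)\in\mathbb R\oplus TM\oplus\mathbb R$. The tractor metric $\langle\,,\rangle$ has quadratic form $2\rho\sigma+g(Y,Y)$, we have $X=(1,0,0)$, and
$$\nabla_Z(\rho,Y,\sigma)=\big(Z\rho-P(Z,Y),\ \nabla_ZY+\rho Z+\sigma PZ,\ Z\sigma-g(Z,Y)\big),\tag{1}$$
$$\Omega(Z,Z')(\rho,Y,\sigma)=\big(-g(A(Z,Z'),Y),\ C(Z,Z')Y+\sigma A(Z,Z'),\ 0\big).\tag{2}$$
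Local conformal flatness is equivalent to $\Omega=0$. Under $\hat g=e^{2\Upsilon}g$, the triple representing a tractor becomes
$$\Big(e^{-\Upsilon}\big(\rho-d\Upsilon(Y)-\tfrac12\sigma\, g(\nabla\Upsilon,\nabla\Upsilon)\big),\ e^{-\Upsilon}(Y+\sigma\nabla\Upsilon),\ e^{\Upsilon}\sigma\Big).\tag{3}$$
Define $\operatorname{pr}:X^\perp\to TM$ by $\operatorname{pr}(\rho,Y,0)=Y$. By (3), changing the metric multiplies $X$ by $e^\Upsilon$ and $\operatorname{pr}$ by $e^{-\Upsilon}$.

A symmetric endomorphism with totally null image has square zero, and so is trace-free. Hence, for totally null $L$, the conditions $\operatorname{Ric}(TM)\subset L$, $P(TM)\subset L$ and $P(L^\perp)=0$ are equivalent. By (1), the bundle
$$\mathcal H(g,L)=\{(0,K,\sigma):K\in L,\ \sigma\in\mathbb R\}$$
is parallel if and only if $(g,L)$ is null Ricci Walker.

The following lemma is the theorem of [LN, Li] with the dense set made explicit. We include a short proof.

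**Lemma 5.** *Let $\mathcal H$ be parallel and totally null of rank $k\geq2$. On $M\setminus\Sigma$, the distribution $L=\operatorname{pr}(\mathcal H\cap X^\perp)$ is totally null of rank $k-1$. Near each point of $M\setminus\Sigma$ there is $g\in c$ with $\mathcal H=\mathcal H(g,L)$.*

*Proof.* Off $\Sigma$, the bundles $\mathcal H\cap X^\perp$ and $\mathcal D=\mathcal H^\perp\cap X^\perp$ have ranks $k-1$ and $n-k+1$, and neither contains $X$. The map $\operatorname{pr}$ preserves inner products and has kernel $\mathbb RX$. This proves the first assertion, and shows that $\operatorname{pr}:\mathcal D\to L^\perp$ is an isomorphism.

Fix $g\in c$ and a local section $I=(\alpha,B,1)$ of $\mathcal H$. Put $\beta=g(B,\cdot)$. The lift to $\mathcal D$ of a section $Y$ of $L^\perp$ is orthogonal to $I$, so it equals $\tilde Y=(-\beta(Y),Y,0)$. For two such sections,
$$\nabla_Y\tilde Y'-\nabla_{Y'}\tilde Y=\big(-Y\beta(Y')+Y'\beta(Y),\ [Y,Y']-\beta(Y')Y+\beta(Y)Y',\ 0\big).$$
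This tractor lies in $\mathcal D$, because $\mathcal H^\perp$ is parallel. Its middle component shows that $L^\perp$ is integrable. Its first component then shows that $d\beta(Y,Y')=0$.

By the Poincaré lemma along the leaves, there is a local function $\Upsilon$ with $d\Upsilon=-\beta$ on $L^\perp$, that is, $B+\nabla\Upsilon\in L$. After replacing $g$ by $e^{2\Upsilon}g$ and rescaling $I$, we may assume by (3) that $B\in L$. Then $\beta$ vanishes on $L^\perp$, so $\mathcal H\cap X^\perp=\{(0,K,0):K\in L\}$. Finally, $\alpha=0$ because $I$ is null. ∎

**Lemma 6.** *If a nonzero totally null distribution $L$ is parallel for both $g$ and $\hat g=e^{2\Upsilon}g$, then $\nabla\Upsilon\in L$ and $\mathcal H(g,L)=\mathcal H(\hat g,L)$.*

*Proof.* Comparing the Levi-Civita connections gives $d\Upsilon(K)Z-g(Z,K)\nabla\Upsilon\in L$ for all $K\in L$ and all $Z$. Fix $K\ne0$. Since $\operatorname{rank}L<n-1$, we can choose $Z\in K^\perp\setminus L$, which gives $d\Upsilon(K)=0$. Choosing $Z\notin K^\perp$ then gives $\nabla\Upsilon\in L$. Now apply (3). ∎

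**Lemma 7.** *Let $(g,L)$ be null Ricci Walker.*

1. *Every $C(Z,Z')$ preserves $L$, every $A(Z,Z')$ lies in $L$, and $\Omega(L,L^\perp)=0$. Moreover, $\Omega(L^\perp,L^\perp)=0$ if and only if $R(L^\perp,L^\perp)=0$.*
2. *If $L$ has rank one and $\Omega(L^\perp,L^\perp)=0$, then $\Omega(L,TM)=0$.*

*Proof.* (1) Both $P$ and $\nabla_ZP$ take values in $L$ and annihilate $L^\perp$. Hence $A$ takes values in $L$. Also, $R(Z,Z')$, $Z\wedge PZ'$ and $PZ\wedge Z'$ preserve $L$, so $C(Z,Z')$ does too. For $Y,Y'\in L^\perp$ we have $A(Y,Y')=0$ and $C(Y,Y')=R(Y,Y')$. For $K\in L$ we have $g(R(Z,Z')K,Y)=0$, so $R(K,Y)=0$ by pair symmetry. The claims about $\Omega$ follow from formula (2).

(2) Let $K$ span $L$. Choose a null vector $N$ with $g(K,N)=1$, and an orthonormal basis $e_i$ of $\{K,N\}^\perp$ with signs $\epsilon_i$. It suffices to prove $\Omega(K,N)=0$.

By hypothesis and pair symmetry, $C(\cdot,\cdot,Y,Y')=0$ for $Y,Y'\in L^\perp$. Since $C$ is trace-free,
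$$0=C(K,N,N,Y)+C(N,N,K,Y)+\sum_i\epsilon_iC(e_i,N,e_i,Y)=C(K,N,N,Y).$$
Thus $C(K,N)=0$.

Next, $\nabla_ZP=\mu(Z)K\otimes K$ for a one-form $\mu$. The identity $\operatorname{div}P=d\operatorname{tr}P=0$ gives $\mu(K)=0$. Therefore $A(K,N)=\mu(K)K=0$. ∎

**Lemma 8.** *Let $(M,c)$ be real-analytic and simply connected. Every germ of a parallel totally null subbundle of $\mathcal T$ extends to such a subbundle over $M$.*

*Proof.* For a real-analytic connection, the local holonomy group at any point equals the restricted holonomy group [KN, Ch. II, §10]. The local group preserves the fibre of the given germ. Since $M$ is simply connected, so does the full holonomy group. Extend by parallel transport. ∎

## 3. Proof of Theorem 2

We follow null geodesics that leave the singular set. Along them, the Bianchi identity makes certain components of $\Omega$ parallel, while smoothness at the initial point forces those components to vanish. This comparison of two conformal scales along a null geodesic is in the spirit of Penrose's derivation of peeling.

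Fix a background metric $g_0\in c$, with Schouten tensor $P_0$. Along an affinely parametrised null geodesic $\gamma$ of $g_0$, formula (1) gives
$$\nabla_{\gamma'}X=(0,\gamma',0),\qquad \nabla_{\gamma'}(0,\gamma',0)=-P_0(\gamma',\gamma')X.\tag{4}$$
Thus $\Pi_\gamma=\operatorname{span}\{X,(0,\gamma',0)\}$ is parallel along $\gamma$.

### Step 1. The open set $U$

At $x_0$ we have $X\in\mathcal H\subset X^\perp$. Since $k\ge2$, there is a nonzero null vector $\ell$ with $(0,\ell,0)\in\mathcal H_{x_0}$. Let $\delta$ be the geodesic with $\delta'(0)=\ell$. Both $\Pi_\delta$ and $\mathcal H$ are parallel, so $\Pi_\delta\subset\mathcal H$ along all of $\delta$.

Using an auxiliary Riemannian norm, define
$$\mathcal N=\{(\tau,\xi):|\tau|<\varepsilon,\ \xi\in T_{\delta(\tau)}M\text{ null},\ \|\xi\|<\varepsilon,\ g_0(\xi,\delta'(\tau))\ne0\}.$$
This is an $n$-manifold with $(0,0)$ in its closure. Choose $\varepsilon$ so small that, for all $(\tau,\xi)\in\mathcal N$:

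- the geodesic $\gamma(s)=\exp_{\delta(\tau)}(s\xi)$ is defined on $[0,1]$;
- $|P_0(\gamma',\gamma')|<1$ on $[0,1]$;
- the differential of $\exp_{\delta(\tau)}$ at $\xi$ is invertible.

The map $\mathcal N\to M$, $(\tau,\xi)\mapsto\gamma(1)$, is a local diffeomorphism. To see this, note that a curve in $\mathcal N$ gives a variation through null geodesics, whose Jacobi field $J$ has $g_0(J,\gamma')$ constant. Variations with $\tau$ fixed have $J(0)=0$, and their values $J(1)$ fill the hyperplane $\gamma'(1)^\perp$ by the third condition. A variation with $\dot\tau=1$ has $g_0(J,\gamma')=g_0(\delta',\xi)\neq0$, and supplies a transverse direction.

The image $U$ of this map is therefore open, and $x_0\in\overline U$. Each of our geodesics satisfies $\gamma((0,1])\subset U$.

Fix one of them. Let $I$ be the parallel tractor along $\gamma$ with $I(0)=(0,\delta'(\tau),0)$. It lies in $\mathcal H$. By (4), the function $\sigma=\langle I,X\rangle$ satisfies
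$$\sigma(0)=0,\qquad \sigma'(0)=g_0(\xi,\delta'(\tau))\ne0,\qquad \sigma''=-P_0(\gamma',\gamma')\sigma.$$
By Sturm comparison, $\sigma\ne0$ on $(0,1]$. Hence $U\cap\Sigma=\emptyset$.

The parallel translate of $X_{\gamma(0)}$ is a nonzero element of $\mathcal H\cap\Pi_\gamma$. For $s>0$ it is not a multiple of $X$, because $X\notin\mathcal H$ off $\Sigma$. Applying $\operatorname{pr}$ gives
$$\gamma'(s)\in L\qquad(0<s\le1).\tag{5}$$

### Step 2. Parallel vector fields that extend to the singular set

For a parallel tractor $W$ along $\gamma$ with $\langle W,I\rangle=0$, put
$$Z_W=\operatorname{pr}\big(\langle I,X\rangle W-\langle W,X\rangle I\big).$$
This vector field is smooth on $[0,1]$. It is independent of the metric used to define $X$ and $\operatorname{pr}$, since their scaling factors cancel. As $\sigma(0)=0$,
$$Z_W(0)\in\mathbb R\,\delta'(\tau)\quad\text{for every }W.\tag{6}$$

Near $\gamma(s)$ with $s>0$, choose $g$ as in Lemma 5 and use its splitting. Write
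$$I=(0,B,a),\qquad W=(\rho,Y,b),\qquad T=\gamma'.$$
Here $a\ne0$ and $B\in L$, while $T\in L$ by (5). Since $PT=0$, parallelism of $I$ and $W$ gives
$$\nabla^g_TB=0,\qquad a'=0,\qquad\nabla^g_TY=-\rho T,\qquad b'=g(T,Y).$$
Orthogonality gives $a\rho+g(B,Y)=0$. Since $Z_W=aY-bB$, we obtain
$$\nabla^g_TZ_W=g(B,Y)\,T-g(T,Y)\,B.\tag{7}$$
The right side vanishes if $W\in\mathcal H^\perp$, because then $Y\in L^\perp$. If $k=2$, it vanishes for every $W\perp I$, because $B$ is a multiple of $T$.

Every vector $Z$ at $\gamma(1)$ equals $Z_W(1)$ for some $W\perp I$: at $s=1$, take $Y=Z/a$, $b=0$ and $\rho=-g(B,Y)/a$. If $Z\in L^\perp$, this $W$ lies in $\mathcal H^\perp$.

### Step 3. The Bianchi identity

Let $E=L^\perp$. If $k=2$, we also allow $E=TM$. We claim that
$$\Omega(L,E)=0\text{ on }U\quad\Longrightarrow\quad\Omega(E,E)=0\text{ on }U.\tag{8}$$

Locally on $U$, couple the tractor connection to the Levi-Civita connection of a metric $g$ from Lemma 5. Both $L$ and $E$ are parallel, so the hypothesis of (8) implies $(\nabla\Omega)(L,E)=0$. For $T\in L$ and $Z,Z'\in E$, the Bianchi identity gives
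$$(\nabla_T\Omega)(Z,Z')=-(\nabla_Z\Omega)(Z',T)-(\nabla_{Z'}\Omega)(T,Z)=0.$$

Take any point $\gamma(1)\in U$ and any two vectors in $E_{\gamma(1)}$. By Step 2, they extend to fields $Z_W,Z_{W'}$ along $\gamma$ that, on $(0,1]$, lie in $E$ and are parallel for each of the local metrics $g$. Consequently
$$s\longmapsto\Omega(Z_W,Z_{W'})\in\operatorname{End}(\mathcal T_{\gamma(s)})$$
is parallel on $(0,1]$. It is smooth on $[0,1]$, and it vanishes at $s=0$ by (6) and skew-symmetry. It therefore vanishes identically. This proves (8).

By Lemma 7(1), we can apply (8) with $E=L^\perp$. Hence $\Omega(L^\perp,L^\perp)=0$ on $U$. If $k=2$, Lemma 7(2) now gives $\Omega(L,TM)=0$ on $U$. A second application of (8), with $E=TM$, gives $\Omega=0$ on $U$. ∎

## 4. Lorentzian consequences

**Proof of Theorem 1.** The tractor metric has signature $(2,n)$, so $X\in\mathcal H$ at every point of $\Sigma$. Theorem 2 gives $\Sigma\subset\overline{\mathcal F}$.

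Near a point outside $\overline{\mathcal F}$, Lemma 5 supplies an aligned pure radiation metric. Near a point of $\mathcal F$, a flat metric is one.

If $c$ is analytic, then $\mathcal F$ is empty or all of $M$, so $\partial\mathcal F=\emptyset$. This proves (1).

If $\mathcal F=\emptyset$, then $\Sigma=\emptyset$, and Lemma 5 gives a line field $L$ on all of $M$. Conversely, given a line field as in (2), the local bundles $\mathcal H(g,L)$ agree on overlaps by Lemma 6. These two constructions are mutually inverse. ∎

**Proof of Corollary 4.** Pass to the universal cover $\tilde M$. By Lemma 8, a germ of the bundle $\mathcal H(g,L)$ extends over $\tilde M$. Theorem 1 gives the assertion about aligned pure radiation metrics.

For pp-waves we may assume that $c$ is not conformally flat. Then $\Sigma=\emptyset$, and $L$ is an analytic line field on $\tilde M$. By Lemma 7(1), the identity $\Omega(L^\perp,L^\perp)=0$ holds on an open set, and hence everywhere. By the same lemma, all the local metrics of Lemma 5 satisfy $R(L^\perp,L^\perp)=0$, so they are locally pp-waves.

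Finally, suppose that $\tilde M$ is compact. If $c$ is not conformally flat, then $L^\perp$ defines a real-analytic foliation of codimension one on $\tilde M$. By Haefliger's theorem [H], a closed simply connected manifold has no such foliation. If $c$ is conformally flat, its developing map is a local diffeomorphism from $\tilde M$ to the universal cover $\mathbb R\times S^{n-1}$ of the flat model. Its image would be both open and compact, which is impossible. ∎

## 5. Polynomial counterexamples

Let $V=\mathbb R^{p,q}$ with flat metric $\eta$. Write $a\cdot b=\eta(a,b)$ and $Q(z)=z\cdot z$. We identify symmetric tensors with endomorphisms using $\eta$.

We will use the fact that a nonempty open subset of the null cone spans $V$. Indeed, if it lay in a hyperplane $w^\perp$, its tangent space $z^\perp$ would equal $w^\perp$ at each of its nonzero points. It would then lie in a line, although it has dimension $n-1\ge2$.

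### 5.1. A construction and an obstruction

The first lemma is a standard computation with Walker metrics; compare [ALLN].

**Lemma 9.** *Let $L\subset V$ be a nonzero totally null subspace, and let $h$ be an $S^2L$-valued function with $\operatorname{div}_\eta h=0$. Then $(\eta+h,L)$ is null Ricci Walker. If $\dim L=1$, it is a pp-wave.*

*Proof.* Since $h^2=0$, the tensor $g=\eta+h$ is a metric with constant determinant. For constant fields write $\Gamma_ZZ'=\nabla^g_ZZ'$. If $Y\in L^\perp$, then $h(Y,\cdot)=0$, and the Koszul formula gives
$$\Gamma_ZY=\Gamma_YZ=\tfrac12(\partial_Yh)Z\in L.$$
Thus $L$ is parallel. The coordinate formula for the Ricci tensor reduces to
$$\operatorname{Ric}(Z,Y)=\tfrac12(\partial_Y\operatorname{div}h)(Z)-\operatorname{tr}(\Gamma_Z\Gamma_Y).$$
The trace vanishes because $\Gamma_Z\Gamma_Y$ takes values in $L$ and annihilates $L$. Hence $\operatorname{Ric}(\cdot,L^\perp)=0$.

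The formula for $\Gamma_ZY$ also gives $R(Z,Z')L^\perp\subset L$, so $R(L^\perp,L^\perp)=0$ by pair symmetry. If $L=\mathbb RK$, the divergence condition says $\partial_Kh=0$, so $K$ is parallel. ∎

**Lemma 10.** *Let $\hat h$ be a symmetric tensor whose coefficients are homogeneous polynomials of degree $m\ge2$. Suppose that at some $z\in V$,*
$$\hat h(z+w)=\kappa\,(a\cdot w)^2\,b\otimes b+O(\|w\|^3),\qquad\kappa\neq0,\tag{9}$$
*where $a,b$ span a totally null plane. If $(g',L')$ is null Ricci Walker near $0$ and $g'$ is conformal to $\eta+\hat h$, then $a\wedge b$ preserves $L'_0$.*

*Proof.* The Weyl tensor of $\eta+\hat h$ at $tz$ is
$$t^{m-2}C^{\rm lin}(z)+O(t^{2m-2})\qquad(t\to0),$$
where $C^{\rm lin}$ is the trace-free part of the linearised curvature of $\hat h$. By Lemma 7(1) and conformal invariance, the Weyl endomorphisms at $tz$ preserve $L'_{tz}$. Dividing by $t^{m-2}$ and letting $t\to0$, we see that the endomorphisms $C^{\rm lin}(z)(Z,Z')$ preserve $L'_0$.

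By (9), the linearised curvature at $z$ is a nonzero multiple of $(a\wedge b)\otimes(a\wedge b)$. This tensor is already trace-free, so it equals $C^{\rm lin}(z)$. ∎

### 5.2. Proof of Theorem 3(1) for $k=2$

Choose linear coordinates with
$$\eta=2\,du_1dv_1+2\,du_2dv_2+\eta_0(dx,dx),$$
where $\eta_0$ has signature $(p-2,q-2)$. Set
$$\theta=u_1du_2-u_2du_1,\qquad \hat g=\eta+Q^2\,\theta\otimes\theta.$$
Since $\theta$ is null, $\hat g$ has signature $(p,q)$ everywhere.

On $\{u_1\neq0\}$ use the coordinates
$$t=\frac{u_2}{u_1},\qquad r=\frac{v_2}{u_1},\qquad y_+=\frac1{u_1},\qquad y_-=-\frac{Q}{2u_1},\qquad y=\frac x{u_1}.$$
Substitution gives
$$u_1^{-2}\hat g=2\,dt\,dr+2\,dy_+dy_-+\eta_0(dy,dy)+4y_-^2y_+^{-4}\,dt^2.$$
The last coefficient is independent of $r$, so this is a pp-wave by Lemma 9. The same argument applies on $\{u_2\ne0\}$. By Lemma 8, $\hat g$ has a parallel totally null tractor plane bundle on all of $V$.

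Let $z$ be null with $\theta(z)\ne0$, and regard $\theta(z)$ as a vector. It is orthogonal to $z$. It lies in $\operatorname{span}(\partial_{v_1},\partial_{v_2})$, whereas $z$ does not. Thus $z$ and $\theta(z)$ span a totally null plane. Since $Q(z+w)=2z\cdot w+Q(w)$, expansion (9) holds with $a=z$, $b=\theta(z)$ and $\kappa=4$.

Suppose that an aligned pure radiation metric conformal to $\hat g$ exists near $0$, with rays $L'$. By Lemma 10, the nilpotent map $z\wedge\theta(z)$ preserves the line $L'_0$, and therefore annihilates it. Hence $L'_0\perp z$. The vectors $z$ in question span $V$, a contradiction. ∎

### 5.3. Proof of Theorem 3(1) for $k\ge3$

We invert a Walker metric that is singular along the null cone. Inversion is also the device by which Kühnel and Rademacher relate twistor spinors with zeros to asymptotically Euclidean metrics [KR].

On $\{Q\ne0\}$ let $\iota(z)=z/Q(z)$. Its differential is $Q(z)^{-1}s_z$, where
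$$s_zw=w-\frac{2\,z\cdot w}{Q(z)}\,z$$
is the reflection in $z^\perp$. Thus
$$Q^2\iota^*(\eta+h)=\eta+\hat h,\qquad \hat h(z)=s_z\,h(\iota z)\,s_z.\tag{10}$$
Fix a totally null subspace $L\subset V$ of dimension $k-1\ge2$.

**Choice of planes.** The bivectors of totally null planes span a nonzero $O(p,q)$-invariant subspace of $\mathfrak{so}(p,q)$, and hence all of it. Indeed, this algebra is simple for $n\ge5$, and in signature $(2,2)$ a reflection interchanges its two simple ideals.

The totally null planes not contained in $L^\perp$ are dense among all totally null planes. This is because isometries close to the identity move a nonzero null vector through an open subset of the cone. We can therefore choose totally null planes $\Pi_1,\dots,\Pi_J$, none contained in $L^\perp$, whose bivectors span $\mathfrak{so}(p,q)$.

For each $j$, choose $K_j\in L$ and a basis $a_j,b_j$ of $\Pi_j$ with $K_j\cdot a_j=0$ and $K_j\cdot b_j\ne0$. Put $z_j=K_j-b_j$. Then
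$$Q(z_j)=-2K_j\cdot b_j\ne0,\qquad a_j\cdot z_j=0,\qquad s_{z_j}K_j=b_j.\tag{11}$$
By rescaling the $K_j$, we arrange that the $z_j$ are pairwise non-proportional.

**Choice of $h$.** Choose $\tilde K_j\in L$ independent of $K_j$. For a function $f$, define
$$D_jf=(\partial_{\tilde K_j}^2f)\,K_j\otimes K_j-(\partial_{K_j}\partial_{\tilde K_j}f)\,(K_j\otimes\tilde K_j+\tilde K_j\otimes K_j)+(\partial_{K_j}^2f)\,\tilde K_j\otimes\tilde K_j.$$
This tensor takes values in $S^2L$, and it is divergence-free because partial derivatives commute.

The linear form $w\mapsto a_j\cdot w$ descends to $V/\operatorname{span}(K_j,z_j)$. The image of $\tilde K_j$ in this quotient is nonzero, since $z_j\notin L$. Integrating twice in that direction gives a homogeneous quartic $G_j$ on $V$, invariant under translations along $K_j$ and $z_j$, with $\partial^2_{\tilde K_j}G_j(w)=(a_j\cdot w)^2$. In particular,
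$$G_j(z_j+w)=G_j(w),\qquad (D_jG_j)(w)=(a_j\cdot w)^2K_j\otimes K_j.$$

For $i\ne j$, choose a linear form $\lambda_{ij}$ that vanishes at $z_i$ but not at $z_j$. With $d=4+5(J-1)$, define
$$f_j=Q^{-d-2}\,G_j\prod_{i\ne j}\lambda_{ij}^5,\qquad h=\sum_jD_jf_j.$$
The function $f_j$ vanishes to order at least five at each $z_i$ with $i\ne j$. Also $f_j(z_j+w)=\kappa_jG_j(w)+O(\|w\|^5)$ with $\kappa_j\ne0$. Therefore
$$h(z_j+w)=\kappa_j(a_j\cdot w)^2K_j\otimes K_j+O(\|w\|^3).\tag{12}$$

**The inverted metric.** We have $h=Q^{-d-4}S$, where $S$ is a homogeneous polynomial tensor of degree $d+2$. Hence $h(\iota z)=Q^{d+6}h(z)$, and (10) becomes
$$\hat h(z)=Q^{d+6}\,s_z\,h(z)\,s_z=(Qs_z)\,S(z)\,(Qs_z).$$
This is a homogeneous polynomial tensor of degree $d+6$. Its square is zero, so $\eta+t\hat h$ is nondegenerate for every $t$. Thus $\hat g=\eta+\hat h$ has signature $(p,q)$ on all of $V$.

By Lemma 9 and (10), $\hat g$ is conformal on $\{Q\ne0\}$ to a null Ricci Walker metric of rank $k-1$. By Lemma 8, it has a parallel totally null tractor subbundle of rank $k$ on $V$.

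By (11) and (12), $\hat h$ satisfies (9) at $z_j$, with $a=a_j$ and $b=b_j$. Suppose that a null Ricci Walker pair $(g',L')$, of any positive rank, exists in $[\hat g]$ near $0$. By Lemma 10, $L'_0$ is invariant under every $a_j\wedge b_j$, and hence under $\mathfrak{so}(p,q)$. This contradicts the irreducibility of $V$. ∎

## 6. Sharpness in Lorentzian signature

Now let $\eta=2\,du\,dv+|dx|^2$ and $Q=2uv+|x|^2$, with $x\in\mathbb R^{n-2}$.

We recall the standard curvature of a pp-wave $\eta+f(u,x)\,du^2$. Up to a nonzero constant, $C(\partial_i,\partial_u)$ equals $\partial_v\wedge\sum_jf^\circ_{ij}\partial_j$, where $f^\circ$ is the trace-free Hessian of $f$ in $x$. For $n=3$, the Cotton tensor is conformally invariant as a covariant tensor, and $A(\partial_x,\partial_u)$ is a nonzero constant times $f_{xxx}\partial_v$.

For a nonzero vector $e$ in the $x$-space, the map $\partial_v\wedge e$ is nilpotent, and the only null line in its kernel is $\mathbb R\partial_v$. Lemma 7(1) therefore gives:

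> $(*)$ At a point where $f^\circ\ne0$ (for $n\ge4$) or $f_{xxx}\ne0$ (for $n=3$), every aligned pure radiation metric conformal to $\eta+f\,du^2$ has ray $\mathbb R\partial_v$.

### Proof of Theorem 3(2)

**The metric.** Let $\chi$ be a smooth function that is positive on $(-1,1)$ and zero elsewhere. Take $f=\chi(u)e^{-|x|^2}$. On the slab $M=\{|v|<1/4\}$, at points where $Q\ne0$, define
$$\hat g=Q^2\iota^*(\eta+f\,du^2)=\eta+\chi(u/Q)\,e^{-|x|^2/Q^2}\Big(du-\frac uQ\,dQ\Big)^2.$$
Put $\hat g=\eta$ where $Q=0$.

At a point of $M$ with $Q\neq0$ and $|u|\le|Q|$, we have $\big|Q-|x|^2\big|=2|uv|\le|Q|/2$. This forces $Q>0$ and $|x|^2\ge Q/2$. On the support of $\hat g-\eta$, each derivative of $\hat g-\eta$ is therefore locally $O(Q^{-m}e^{-1/(2Q)})$ for some $m$. Hence $\hat g$ is a smooth Lorentzian metric on $M$. It equals $\eta$ on the open set $O=\{|u|>Q\}\cap M$.

**The parallel plane.** On $\{Q>0\}$, the inverted pp-wave provides a parallel totally null plane bundle, with line field
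$$L_z=\mathbb R\,s_z\partial_v=\mathbb R\Big(\partial_v-\frac{2u}{Q}\,z\Big).\tag{13}$$
On $O$, the tractors $(0,\partial_v,u)$ and $(-1,z,Q/2)$ are parallel by (1), and they span a totally null plane. Where $Q\ne0$, the line field of this plane is also (13). By Lemmas 5 and 6, the two bundles agree on their overlap. They define a parallel bundle $\mathcal H$ on $M\setminus\Delta$, where $\Delta=\{u=0,\ x=0\}$ is a line.

Choose $o\in M\setminus\Delta$, and transport $\mathcal H_o$ along the straight segments issuing from $o$. This gives a smooth totally null plane bundle on the convex set $M$. It agrees with $\mathcal H$ off the affine plane through $o$ and $\Delta$. The complement of that plane is dense because $n\ge3$, so the new bundle is parallel everywhere.

**Non-existence at the origin.** Suppose that an aligned pure radiation metric conformal to $\hat g$ exists near $0$, with rays $L'$. Let $e$ be a unit vector in the $x$-space. For $\lambda\in\{0,\tfrac12\}$, consider the curve
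$$z_\lambda(t):\qquad u=\lambda t^2,\quad v=0,\quad x=te.$$
For $t>0$, the point $\iota z_\lambda(t)$ has $u=\lambda$ and $x=e/t$. We have $f_{ij}=(4x_ix_j-2\delta_{ij})f$, and for $n=3$ we have $f_{xxx}=(12x-8x^3)f$. So $(*)$ applies at this point for all small $t>0$. By (13),
$$L'_{z_\lambda(t)}=\mathbb R\big(\partial_v-2\lambda z_\lambda(t)\big).$$
In particular $L'_0=\mathbb R\partial_v$, so near $0$ the bundle $L'$ has a smooth generator $K$ with $dv(K)=1$. Then $K(z_\lambda(t))=\partial_v-2\lambda z_\lambda(t)$.

Both curves have velocity $e$ at $t=0$. Differentiating gives $\partial_eK(0)=-2\lambda e$ for both $\lambda=0$ and $\lambda=\frac12$, a contradiction. ∎

**Remark.** The local metrics of Theorem 1 need not come from a global one. On $\{x_1>0\}$, consider $g=\eta+x_1^3du^2$. The map $\phi(u,v,x)=(u/2,32v,4x)$ satisfies $\phi^*g=16g$ and generates a free, proper action of $\mathbb Z$. The quotient is analytic and nowhere conformally flat, and it inherits the bundle $\mathcal H(g,\mathbb R\partial_v)$. By $(*)$ and Lemma 6, a global aligned pure radiation metric in its conformal class would lift to a $\phi$-invariant metric $e^{2\Upsilon(u)}g$. Invariance fails along $u=0$.
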